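\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\Fid}{\mathcal{F}}
\begin{document}

\title{Optimal data rates for multi-photon sources based on quantum interference}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast lasers and weak parametric down-conversion, with pair
probability $p$, can supply $N$ single photons to an arbitrary
coincidence-basis logic gate. For every $N\ge3$, a quantum interference source
with $N-3$ heralded photons gives exactly the required input at a rate
proportional to $p^{N-3/2}$. We prove that no high-fidelity source has a better
exponent, even with arbitrary heralding measurements and feed-forward. For
independent sources the optimal scaling is $p^{N-1}$. At a rate $p^{N-s}$ the
best fidelity, over all $N$, is $2^{-s}$ up to a factor polynomial in $s$.
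\end{abstract}

\pacs{03.67.Lx, 42.65.Lm, 42.50.Dv}

\maketitle

\section{Introduction}

Many logic gates for linear optics quantum computing \cite{knill01} are tested
in the coincidence basis, where a run is kept only if all $N$ photons are
detected. The source may then emit at random, as long as its $N$-photon term
has one photon in each input. With parametric down-conversion (PDC) the main
obstacle is the data rate: if the pair probability is $p$, heralding every
photon gives a rate of order $p^N$. In this paper we find the best possible
scaling with $p$.

Our starting point is the proposal of Pittman, Franson and Jacobs
\cite{pittman07}, who used the interference effect of Koashi, Matsuoka and
Hirano (KMH) \cite{koashi96} to suppress the two-photon term of a weak coherent
state. They showed that two ideal KMH sources would drive a two-photon gate at
a rate of order $p$. They also pointed out that the three-photon term of each
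source spoils the idea for larger gates. Here we remove that term instead, and
combine the resulting beam with a PDC pair. This gives an exact three-photon
source with no heralding, and an $N$-photon source with $N-3$ heralds. Most of
the paper is a proof that these sources cannot be beaten in their scaling.

Coherent states without a three-photon term were introduced for quantum
cryptography by Lu, Zhu and Ou \cite{lu05} (see also \cite{yin07}), and
interference between laser light and PDC has been proposed for making
three-photon entangled states \cite{shafiei04}. A pair together with an ordinary
laser pulse was used in the gate of reference \cite{pittman03}, where errors are
reduced by attenuating the laser at the expense of the rate. Gilchrist, Munro
and White \cite{gilchrist03} and Adcock {\em et al} \cite{adcock18} identified
particular circuits that reject the unwanted terms of PDC sources, and others
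that do not. Recent bounds on heralding probabilities at limited squeezing
\cite{kuchar26} concern states that are not post-selected afterwards.
Decoy-state methods \cite{wang26} infer single-photon statistics from several
data sets without preparing the state. As far as we know, the optimal rate of a
source that serves {\em every} $N$-photon circuit has not been found before.

\section{Overview}
\label{sec:overview}

We write a state as a function of the creation operators $z_i$ acting on the
vacuum \cite{bargmann61}. Then $\|z^n\|^2=n!$ for one mode, and in general
$\|f\|^2=\int|f|^2\,\rmd\mu$ with
$\rmd\mu=\prod_i\pi^{-1}\rme^{-|z_i|^2}\rmd^2z_i$. The desired input is
\[
T=z_1z_2\cdots z_N .
\]
The PDC light from all crystals together is proportional to $\rme^{Q}$, where
$Q$ is a quadratic form in any finite number of modes. We define
\[
p=\|Q\|^2,\qquad \epsilon=\sqrt p ,
\]
so that $p$ is the probability of one pair relative to that of none. We assume
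$0<p\le1/100$.

By a {\em source} we mean any finite sequence of the following steps applied to
this light: adding vacuum modes, passive linear optics, displacements by laser
fields of any strength, and arbitrary destructive measurements of some modes.
Each step may depend on earlier outcomes. At the end, $N$ modes remain and the
run is accepted or rejected. This includes switched multiplexing, with $p$
counting all the pulses used. It also includes seeded or cascaded crystals, if
no outcome is fed forward to a crystal, since every pure Gaussian state is a
displaced $\rme^Q$.

Discarding a mode is a measurement whose outcome is ignored, and every
measurement can be refined into countably many rank-one outcomes. Each accepted
record $r$ of outcomes thus leaves an unnormalized pure state $\Psi_r$. Calling
its $N$-photon term $F_r$, we define the rate per run and the fidelity by
\begin{equation}
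R=\sum_r|\langle T|F_r\rangle|^2,\qquad \Fid=R\Big/\sum_r\|F_r\|^2 .
\label{eq:def}
\end{equation}
When $\Fid=1$, every passive circuit has the same $N$-photon statistics as it
would with ideal single photons. Below, $C_N$ denotes constants that depend
only on $N$.

\begin{result}
\label{res:main}
For every $N\ge3$ there is a source with $N-3$ heralded photons, $\Fid=1$, and
\begin{equation}
R=3\left(\frac{p}{N-3/2}\right)^{N-3/2}\left[1+O(\sqrt p)\right].
\label{eq:rate}
\end{equation}
Conversely, there is a $\delta>0$, independent of $N$, such that every source
with $\Fid\ge1-\delta$ has $R\le C_N\,p^{N-3/2}$.
\end{result}

The proposal of reference \cite{pittman07} uses a separate source for each
input. For that arrangement the answer is different.

\begin{result}
\label{res:indep}
Let $N\ge2$, and let each input be fed by its own independent source with pair
parameter at most $p$. If $\Fid\ge0.8$, then $R\le C_N\,p^{N-1}$.
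\end{result}

Two ideal KMH sources and $N-2$ heralded photons attain this scaling with
$\Fid=1$, as do one laser pulse and $N-1$ heralded photons. Our last result
gives the price of running faster.

\begin{result}
\label{res:trade}
Let $N\ge3$, $1\le s\le N$, and $f_s=\min\{2/s,\,(s+1)^3\,2^{-s}\}$. Every
source with $\Fid>f_s$ has
\begin{equation}
R\le \frac{C_N\,p^{N-s+1}}{(\sqrt{\Fid}-\sqrt{f_s})^2}.
\label{eq:trade}
\end{equation}
For each $s$ there are sources with $R$ of order $p^{N-s}$ whose fidelity tends
to $2^{-s}$ as $N\to\infty$.
\end{result}

For example, the natural extension of the two-photon rate of \cite{pittman07}
is $p^{N/2}$. Taking $s=\lceil N/2\rceil$ shows that, as $p\to0$, such a rate
forces a fidelity exponentially small in $N$.

\section{Three-photon Source}
\label{sec:source}

In a KMH source, a coherent state and degenerate PDC are combined to give
$\exp(\alpha z-\alpha^2z^2/2)$, which has no $z^2$ term. Reducing the PDC
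amplitude by a factor of three gives the state of reference \cite{lu05},
\begin{equation}
\exp\left(\alpha z-\frac{\alpha^2}{6}z^2\right)
=1+\alpha z+\frac{\alpha^2}{3}z^2-\frac{\alpha^4}{36}z^4+\ldots ,
\label{eq:mcs}
\end{equation}
which has no $z^3$ term. We send this beam into input 1, and the two beams of a
phase-matched pair source $\exp(\beta z_2z_3)$ into inputs 2 and 3. We take
$\alpha$ and $\beta$ to be positive.

The beam (\ref{eq:mcs}) is not antibunched, but its two-photon term does no
harm. It would need exactly one more photon to make up a three-photon event,
and the pair source emits only even numbers. The entire three-photon term is
therefore
\begin{equation}
\alpha\beta\,z_1z_2z_3 .
\end{equation}

For $N>3$, each remaining input is heralded by counting one photon in the idler
of a further pair source. These inputs are never empty, so the $N$-photon term
is exactly proportional to $T$. Let every pair source have amplitude
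$\beta=\sqrt{p_0}$, and choose $\alpha^2=3\sqrt{p_0}$. Then
\[
p=\frac{\alpha^4}{18}+(N-2)p_0=\left(N-\frac32\right)p_0 .
\]
The normalization factors are $1+O(\sqrt p)$, and so
$R=\alpha^2p_0^{N-2}[1+O(\sqrt p)]$. This is equation (\ref{eq:rate}).

The rate exceeds that of the exact sources listed after Result \ref{res:indep}
by a factor of order $p^{-1/2}$. It is also useful to compare with a pair and
an unmodified laser pulse, as in \cite{pittman03}. For $N=3$ that source has
the three-photon term $\alpha\sqrt p\,z_1z_2z_3+\alpha^3z_1^3/6$. At an
infidelity $e$ its rate is $\sqrt{6e/(1-e)}\,p^{3/2}$ to leading order, which
vanishes as $e\to0$. Equation (\ref{eq:rate}) gives $1.63\,p^{3/2}$ with $e=0$.
This is 6.6 times the rate of the unmodified source at $e=1\%$, and 21 times
its rate at $e=0.1\%$.

With loss or threshold detectors, terms with more than $N$ photons can also
give coincidences. Their weight relative to $R$ is $O(\sqrt p)$; for $N=3$ it is
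$1.5\sqrt{p_0}$ to leading order. For fully heralded inputs it is $O(p)$. The
advantage found here therefore applies when the available pair probability is
what limits the experiment.

\section{Limits for Linear Optics Logic Gates}
\label{sec:limits}

We now prove the upper bounds. We first find the form of the output of a
general source, and then treat Results \ref{res:indep}, \ref{res:trade} and
\ref{res:main} in that order. We write $A\lesssim B$ for $A\le C_NB$.

Each proof shows that every record obeys
$|\langle T|F_r\rangle|\le\sqrt f\,\|F_r\|+u_r$ for some constant $f$ and some
small $u_r$. The triangle inequality and equation (\ref{eq:def}) then give, for
$\Fid>f$,
\begin{equation}
R\le(\sqrt{\Fid}-\sqrt f)^{-2}\sum_ru_r^2 .
\label{eq:average}
\end{equation}

\subsection{Form of the output}

\begin{lemma}
\label{lem:form}
The output for record $r$ can be written as
$\Psi_r=\rme^{l+q}\sum_{j\ge0}P_j$, where $l$ is a linear form, $q$ is a
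quadratic form, and $P_j$ is homogeneous of degree $j$, all depending on $r$.
They satisfy
\begin{equation}
\|q\|\le\epsilon,\qquad \|P_j\|\le C\,\omega_r\,\epsilon^j,\qquad
\omega_r=W_r\,\rme^{-\|l\|^2/16},
\label{eq:form}
\end{equation}
with $\sum_rW_r^2\le2$. Here $C$ depends only on $j$ and the number of output
modes.
\end{lemma}

\noindent{\em Proof.} A displacement of modes that are about to be measured can
be absorbed into the measurement. Other displacements can be moved past the
later linear optics. The operator for record $r$ is therefore
$D(\alpha_r)K_r$, where $K_r$ contains no displacements.

Let $w$ denote the input modes. Each step of $K_r$ maps a coherent state to a
multiple of a coherent state, and acts on the amplitudes as a linear
contraction. Hence
\[
K_r\,\rme^{\beta\cdot w}=\langle\phi_r|\rme^{\beta\cdot w}\rangle\,
\rme^{\beta\cdot L_rz},
\]
where $L_r$ is a contraction and $|\phi_r\rangle=K_r^\dagger|0\rangle$. Since
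$\sum_rK_r^\dagger K_r\le1$, we have $\sum_r|\phi_r\rangle\langle\phi_r|\le1$.

In suitable modes $Q=\frac12\sum_i\lambda_iw_i^2$, with $\lambda_i\ge0$ and
$\sum_i\lambda_i^2=2p$. The state $\rme^Q$ is a norm-convergent Gaussian
average of coherent states, so
\[
K_r\rme^Q=\rme^{q(z)}U(z),\qquad q(z)=Q(L_rz),\qquad
U(z)=\langle\phi_r|\rme^{Q(w)+B(w,L_rz)}\rangle ,
\]
with $B(w,z)=\sum_i\lambda_iw_iz_i$. The normalization constant of $\rme^Q$ is
at most one, and can only improve the bounds. Let $U_j$ be the part of $U$ of
degree $j$, and set $W_r^2=\sum_j(8p)^{-j}\|U_j\|^2$. Substituting a contraction
does not increase the norm, so $\|q\|\le\epsilon$ and
\[
\sum_rW_r^2\le\left\|\rme^{Q+B/\sqrt{8p}}\right\|^2
=\prod_i\left[\left(1-\frac{\lambda_i^2}{8p}\right)^2-\lambda_i^2\right]^{-1/2}
\le\left(\frac12-2p\right)^{-1/2}\le2 .
\]

It remains to apply the displacement,
$D(\alpha)f=\rme^{-|\alpha|^2/2+\alpha\cdot z}f(z-\bar\alpha)$. From
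$|U_j(z)|\le\|U_j\|\,|z|^j/\sqrt{j!}$ we get $|U(z)|\le W_r\rme^{4p|z|^2}$.
Cauchy's estimate at radius $1/\epsilon$ then bounds the degree-$j$ part of
$U(z-\bar\alpha)$ by $W_r\rme^{8+8p|\alpha|^2}\epsilon^j$ on the unit ball. Next,
$q(z-\bar\alpha)$ is the sum of $q(z)$, a linear form of norm at most
$\sqrt2\epsilon|\alpha|$, and a constant of modulus at most
$\epsilon|\alpha|^2/\sqrt2$. The total linear form $l$ thus has
$\|l\|\le2|\alpha|$. Since $8p+\epsilon/\sqrt2<1/4$, the scalar factors that
depend on $\alpha$ combine to at most
$\rme^{-|\alpha|^2/4}\le\rme^{-\|l\|^2/16}$. \hfill$\square$

\medskip
We now drop the index $r$. Note that $\omega\|l\|^k\lesssim W$ for $k\le N$.
The $N$-photon term is
\begin{equation}
F=\sum_{k=0}^NA_kG_k,\qquad A_k=P_{N-k},\qquad
G_k=\sum_{a+2b=k}\frac{l^aq^b}{a!\,b!}.
\label{eq:F}
\end{equation}

\subsection{Independent sources}

Apply Lemma \ref{lem:form} to each source separately. For a given record its
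output is $\rme^{\alpha z+\beta z^2}\sum_jp_jz^j=\sum_nc_nz^n$, with
$|\beta|\le\epsilon$ and $|p_j|\le C\omega\epsilon^j$ for $j\le3$. Call the source
{\em bright} if $|c_1|>K\omega\epsilon$, where $K$ is a large absolute constant.

Since $c_1=\alpha p_0+p_1$, a bright source has
$|\alpha p_0|\ge(K-C)\omega\epsilon$ and $|\alpha|\ge(K/C-1)\epsilon$. It
follows that $|p_j|=O(1/K)\,|\alpha^jp_0|$ for $j=1,2,3$. With
$g=1/2+\beta/\alpha^2$ we find
\begin{eqnarray*}
c_1/c_0=\alpha\,[1+O(1/K)],\\
c_2/c_0=\alpha^2\,[g+O(1/K)],\\
c_3/c_0=\alpha^3\,[g-1/3+(1+|g|)\,O(1/K)].
\end{eqnarray*}
The two- and three-photon terms of a bright source cannot both be small.

We may assume $\langle T|F\rangle\ne0$. Suppose that sources 1, 2 and 3 are
bright, with $|\alpha_1|$ the largest of their amplitudes. In addition to $T$,
the state $F$ has terms in which source 1 supplies the photon of source 2, of
source 3, or of both. These terms give
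\[
\frac{\|F\|^2}{|\langle T|F\rangle|^2}\ge
1+4|g_1|^2+6|g_1-1/3|^2-(1+|g_1|^2)\,O(1/K)\ge\frac{19}{15}-O(1/K).
\]
Suppose next that exactly two sources are bright, with
$|\alpha_1|\ge|\alpha_2|$ and $|\alpha_1|^2\ge K\epsilon$. Then
$g_1=1/2+O(1/K)$, and the same ratio is at least $3/2-O(1/K)$. As
$15/19<0.79$, we can fix $K$ so that
$|\langle T|F\rangle|^2\le0.795\,\|F\|^2$ in both cases.

In the remaining cases, either at most one source is bright, or two are bright
and both have $|\alpha|^2<K\epsilon$. Every source obeys
$|c_1|\le C\omega(|\alpha|+\epsilon)$, and one that is not bright obeys
$|c_1|\le KW\epsilon$. The product of the $N$ coefficients $c_1$ is
$\langle T|F\rangle$, so
$|\langle T|F\rangle|\lesssim\epsilon^{N-1}\prod_iW_i$. The sum of
$\prod_iW_i^2$ over all records is at most $2^N$, and equation
(\ref{eq:average}) proves Result \ref{res:indep}.

\subsection{Fidelity at high rates}
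\label{sec:high}

Let $I_s$ be the space spanned by polynomial multiples of $l^aq^b$ with
$a+b=s$. In equation (\ref{eq:F}), the term $A_kl^aq^b$ has norm
$\lesssim W\epsilon^{N-k+b}=W\epsilon^{N-a-b}$. Collecting the terms with
$a+b<s$ into $E$, we have
\begin{equation}
F=F'+E,\qquad F'\in I_s,\qquad \|E\|\lesssim W\epsilon^{N-s+1}.
\label{eq:split}
\end{equation}
We will show that
\begin{equation}
|\langle T|F'\rangle|^2\le f_s\|F'\|^2\qquad\mbox{for all }F'\in I_s ,
\label{eq:overlap}
\end{equation}
whatever $l$ and $q$ may be. Then
$|\langle T|F\rangle|\le\sqrt{f_s}\|F\|+2\|E\|$, and (\ref{eq:trade}) follows
from (\ref{eq:average}).

For a polynomial $g$, let $g^\dagger$ be the adjoint of multiplication by $g$.
We use three facts.

(a) $\|g^\dagger T\|\le\|g\|$. Indeed, $g^\dagger$ takes distinct square-free
monomials of $g$ to distinct factors of $T$, and the other monomials do not
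contribute.

(b) Normal ordering gives the Newman--Shapiro identity \cite{newman66},
\[
g^\dagger g=\sum_\nu\frac{1}{\nu!}(\partial^\nu g)(\partial^\nu g)^\dagger ,
\]
where $\nu$ runs over multi-indices. For homogeneous $g$ of degree $d$ it
implies Bombieri's inequality $\|gh\|\ge\|g\|\|h\|$ \cite{bombieri90}. With (a)
it implies $\|gT\|^2\le2^d\|g\|^2$. We also use the elementary bound
$\|gh\|^2\le{d+d'\choose d}\|g\|^2\|h\|^2$ for $h$ homogeneous of degree $d'$.

(c) Let $J$ be a positive invertible operator with
$\|gh\|^2\ge\langle h|J|h\rangle$ for all $h$ in a space $V$. By the
Cauchy--Schwarz inequality, the projection of any $f$ onto $gV$ has squared
norm at most $\langle g^\dagger f|J^{-1}|g^\dagger f\rangle$.

\medskip
\noindent{\em The bound $2/s$.} Choose a normalized linear form $\xi$ such that
$l$ is a multiple of $\xi$, and let $\hat n=\xi\xi^\dagger$ count the photons in
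that mode. Choose a normalized quadratic form $q_0$ in the modes orthogonal to
$\xi$, such that $q$ is a multiple of $q_0$ when $\xi=0$. (If $l$ or this
restriction of $q$ vanishes, any choice will do.) For an element of $I_s$, the
component with $n\le s$ photons in mode $\xi$ is divisible by $q_0^{s-n}$. Let
$\Pi_s$ project onto all states with this property.

By (b), $q_0^\dagger q_0=q_0q_0^\dagger+1+\Lambda$, where
$\Lambda=\sum_i(\partial_iq_0)(\partial_iq_0)^\dagger\ge0$. We claim that
\begin{equation}
\|q_0h\|^2\ge\langle h|(j+1+\Lambda)|h\rangle
\qquad\mbox{if $q_0^j$ divides $h$.}
\label{eq:ladder}
\end{equation}
This is clear for $j=0$. For $j\ge1$, the Cauchy--Schwarz inequality and
induction give $\|q_0^\dagger h\|^2\ge\|h\|^4/\|h/q_0\|^2\ge j\|h\|^2$, which
proves the claim. By (c), $q_0q_0^\dagger\ge(s-n)\Pi_s$ on the sector with
$n\le s$ photons in mode $\xi$. Hence
$s\Pi_s\le\xi\xi^\dagger+q_0q_0^\dagger$, and (a) gives
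$\langle T|\Pi_s|T\rangle\le2/s$.

\medskip
\noindent{\em The exponential bound.} This bound exceeds one for $s\le10$, so
we may assume $N\ge11$. We first show that a quadratic form in $m$ variables
becomes bilinear after one mode is removed. Write it as
$\frac12\sum_i\lambda_iz_i^2$, and suppose first that the $\lambda_i$ are
distinct and positive. Choose $v_i\ne0$ with
$v_i^{-2}=\lambda_i\prod_{j\ne i}(\lambda_i^2-\lambda_j^2)$. The
divided-difference formula gives
\[
\sum_i\lambda_i^{2k+1}v_i^2=0\qquad(0\le k\le m-2).
\]
As in the Lanczos method, take the span of the vectors $(\lambda_i^kv_i)_i$
with $k$ even, and the span of the vectors $(\lambda_i^k\bar v_i)_i$ with $k$
odd, where $0\le k\le m-2$. The last equation shows that the two spans are
orthogonal and that the form vanishes on each. By the Vandermonde determinant
their dimensions add up to $m-1$. So there are orthonormal coordinates
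$(x,y,\xi')$, with $\xi'$ a single mode, in which the form is bilinear in $x$
and $y$ when $\xi'=0$. Repeated or zero $\lambda_i$ follow by taking a limit,
since the unitary group is compact.

Apply this to $q_0$. We obtain a nonzero form $q_1=\sum_ix_ib_i(y)$, with the
$b_i$ linear, such that $q$ is a multiple of $q_1$ when $\xi=\xi'=0$. Let
$\hat n'$ count the photons in $\xi$ and $\xi'$ together. For an element of
$I_s$, the component with $\hat n'=n\le s$ is divisible by $q_1^{s-n}$. Let
$\Pi'$ project onto all states with this property.

Suppose that $q_1^{t-j}$ divides $h$. For fixed $y$, $q_1$ is $|b(y)|$ times a
normalized mode of $x$, and $h$ has at least $t-j$ photons in that mode. Thus
\[
\|q_1^jh\|^2\ge\frac{t!}{(t-j)!}\int|b(y)|^{2j}|h|^2\,\rmd\mu
\ge\frac{t!}{(t-j)!}\,\|h\|^2\int|b(y)|^{2j}\rmd\mu
={t\choose j}\|q_1^j\|^2\|h\|^2 .
\]
The second step is Bombieri's inequality, applied after expanding $|b|^{2j}$ as
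a sum of squared moduli of homogeneous polynomials. Now define
\[
Y=\sum_{j=0}^k{\hat n'\choose k-j}\,
\frac{q_1^j(q_1^j)^\dagger}{\|q_1^j\|^2},\qquad k=\lfloor s/2\rfloor .
\]
On a sector with $n\le s$, (c) gives
$Y\ge\sum_j{n\choose k-j}{s-n\choose j}\Pi'={s\choose k}\Pi'$. For $n>s$ the
term $j=0$ alone gives the same bound. On the other hand, $Y$ is the sum of
${k+2\choose2}$ operators $gg^\dagger$, where $g$ is a normalized polynomial
proportional to $\xi^a\xi'^{\,b}q_1^j$ with $a+b+j=k$. By (a),
\[
\langle T|\Pi'|T\rangle\le{k+2\choose2}\Big/{s\choose k}\le(s+1)^3\,2^{-s}.
\]
This completes the proof of (\ref{eq:overlap}).

\medskip
\noindent{\em Attaining $2^{-s}$.} Take $\xi=(z_1+\ldots+z_N)/\sqrt N$. The
projection of $T$ onto $\hat n\ge s$ has the form $\xi^sP(z)$, with $P$
homogeneous of degree $N-s$. Let $\alpha$ be the real vector with
$\alpha\cdot z=\xi$, and expand $P(z+\alpha)=\sum_\nu c_\nu z^\nu$. Start from
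$N$ pair sources $\exp(\lambda\sum_iz_iw_i)$, so that $p=N\lambda^2$. Project
the idlers onto the state proportional to
$\sum_\nu\bar c_\nu\lambda^{N-s-|\nu|}w^\nu$, whose norm has a finite nonzero
limit as $\lambda\to0$. This heralds $P(z+\alpha)$ with an amplitude of order
$\lambda^{N-s}$.

Displacing by $\alpha$ gives a multiple of $\rme^\xi P(z)$, whose $N$-photon
term is proportional to $\xi^sP$. The rate is of order $p^{N-s}$, and the
fidelity is the probability that $\hat n\ge s$ in the state $T$. The factorial
moments of $\hat n$ are $k!\,N!/[(N-k)!\,N^k]$, and they tend to $k!$. The
distribution therefore tends to a thermal one of unit mean, and the fidelity
tends to $2^{-s}$. This proves Result \ref{res:trade}.

\subsection{The optimal exponent}

For Result \ref{res:main} we use (\ref{eq:split}) with $s=2$, so that
\begin{equation}
F'=\frac12A_2l^2+\sum_{k\ge3}A_kG_k,\qquad \|E\|\lesssim W\epsilon^{N-1}.
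\label{eq:Fprime}
\end{equation}
We first show that a high fidelity forces $l$ and $q$ to have the same
structure as in section \ref{sec:source}.

\begin{lemma}
\label{lem:rigid}
Suppose $\langle T|\Pi_2|T\rangle\ge1-\delta_0$. After relabelling the inputs
and choosing the phases of $\xi$ and $q_0$, both $\|\xi-z_1\|$ and
$\|q_0-z_2z_3\|$ tend to zero as $\delta_0\to0$, uniformly in $N$.
\end{lemma}

\noindent{\em Proof.} All constants and $o(1)$ terms in this proof are
independent of $N$. Put $X=q_0^\dagger T$, so that $\|X\|\le1$. A subscript $n$
will denote the component with $n$ photons in mode $\xi$. The mean of $\hat n$
in $T$ is one, which implies $2\|T_0\|^2+\|T_1\|^2\ge1$. Using
(\ref{eq:ladder}) and (c),
\begin{eqnarray*}
1-2\delta_0&\le&2\|\Pi_2T_0\|^2+\|\Pi_2T_1\|^2\\
&\le&\langle X_0|\frac{2}{2+\Lambda}|X_0\rangle
+\langle X_1|\frac{1}{1+\Lambda}|X_1\rangle
\le\langle X|\frac{2}{2+Z}|X\rangle ,
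\end{eqnarray*}
where $Z=\Lambda+\hat n(\hat n-1)$. Therefore $\|X\|^2\ge1-2\delta_0$ and
$\langle X|Z/(2+Z)|X\rangle\le2\delta_0$.

For any normalized mode $\zeta$, (a) and (b) give
$\|(\zeta^k)^\dagger X\|^2\le\|\zeta^kq_0\|^2\le(k+2)!/2$. So each moment of
its photon number in $X$ is bounded by an absolute constant. In the modes that
diagonalize $q_0$ we have $\Lambda=\sum_i\lambda_i^2\hat n_i$ with
$\sum_i\lambda_i^2=2$, and hence $\Lambda^2\le2\sum_i\lambda_i^2\hat n_i^2$.
Thus $\langle X|Z(2+Z)|X\rangle=O(1)$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\langle X|Z|X\rangle=\sum_i\|(q_0\,\partial_iq_0)^\dagger T\|^2
+\|(\xi^2q_0)^\dagger T\|^2=o(1).
\label{eq:Z}
\end{equation}

Let $\tilde q=\sum_{a<b}M_{ab}z_az_b$ be the off-diagonal part of $q_0$, with
$M$ symmetric and $M_{aa}=0$. Then $\kappa=\|\tilde q\|^2=\|X\|^2$ tends to one,
so $\|q_0-\tilde q\|=o(1)$. By (a) and (b) we may replace $q_0$ by $\tilde q$ in
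(\ref{eq:Z}). With $\rho_a=\sum_b|M_{ab}|^2$, the sum over $i$ becomes
\begin{eqnarray*}
\sum_i\sum_{a<b<c}|M_{ia}M_{bc}+M_{ib}M_{ac}+M_{ic}M_{ab}|^2\\
\qquad=\sum_a\rho_a(\kappa-\rho_a)
+\sum_{a\ne b}\Big|\sum_iM_{ia}\bar M_{ib}\Big|^2 .
\end{eqnarray*}
Since $0\le\rho_a\le\kappa$ and $\sum_a\rho_a=2\kappa$, this can be $o(1)$ only
if the two largest $\rho_a$ tend to one. Call them $\rho_2$ and $\rho_3$. From
$\rho_2+\rho_3-|M_{23}|^2\le\kappa$ we get $|M_{23}|\to1$. So $q_0\to z_2z_3$ up
to a phase.

Finally, write $\xi=\sum_i\xi_iz_i$. Since $\xi^\dagger q_0=0$, the coefficients
$\xi_2$ and $\xi_3$ tend to zero. The last term of (\ref{eq:Z}) then shows that
$\sum_{i<j}|\xi_i\xi_j|^2=o(1)$. Hence $\sum_i|\xi_i|^4\to1$, and one
coefficient, which we call $\xi_1$, tends to one in modulus. \hfill$\square$

\begin{lemma}
\label{lem:local}
There is a $\delta_0>0$, independent of $N$, such that
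$|\langle T|F'\rangle|^2>(1-\delta_0)\|F'\|^2$ implies
$\|F'\|\lesssim W\epsilon^{N-3/2}$.
\end{lemma}

\noindent{\em Proof.} Let $\tau=\langle T|F'\rangle$, and let $\eta$ be a small
absolute constant. By Lemma \ref{lem:rigid} we can choose $\delta_0$ so that
$F'/\tau-T$, $\xi-z_1$ and $q_0-z_2z_3$ all have norm at most $\eta$.

We first reduce the problem to two variables. Write $y=(z_3,\ldots,z_N)$ and
$T'=z_3\cdots z_N$, and draw $y$ from the probability distribution
$|T'|^2\rmd\mu(y)$. For fixed $y$, regard
\[
F'/(\tau T')-z_1z_2,\qquad \xi-z_1,\qquad q_0-z_2z_3
\]
as states of the two modes $z_1,z_2$. Their mean squared norms are at most
$\eta^2$, $2\eta^2$ and $4\eta^2$; the last two follow from (b) applied to
$T'$. Also, $|z_3|\ge1$ with probability $2/\rme$, and $|y|$ and $1/|T'|$ are at
most $C_N$ with probability at least $0.9$. By Markov's inequality we can fix a
$y$ for which these conditions hold and all three norms are at most $20\eta$.

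Since $|f(z)|\le\|f\|\rme^{|z|^2/2}$, the three functions and their derivatives
up to fourth order are $O(\eta)$ on the unit ball of $\mathbb{C}^2$. The map
$(\xi,q_0/z_3)$ is thus close to the identity there. By Brouwer's theorem it has
a zero $x$ in the ball, and at this point
\[
l=q=0 .
\]
From now on all functions are restricted to the plane of fixed $y$ and
evaluated at $x$. Put $\sigma=|\tau T'|$, so that $\|F'\|\lesssim\sigma$. The
derivatives of $F'$ up to fourth order are $O(\sigma)$. For small $\eta$ its
Hessian $H$ is close to that of $\tau T'z_1z_2$, so both singular values of $H$
are at least $\sigma/2$.

By Lemma \ref{lem:form}, $A_2$ and its derivatives are
$\lesssim a_2=\omega\epsilon^{N-2}$, while $A_3$ and its derivatives are
$\lesssim a_3=\omega\epsilon^{N-3}$. Equation (\ref{eq:Fprime}) gives
\begin{equation}
H=A_2\,\rmd l\otimes\rmd l+A_3\,(\rmd l\otimes\rmd q+\rmd q\otimes\rmd l)
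+A_4\,\rmd q\otimes\rmd q ,
\label{eq:H}
\end{equation}
where $A_4=0$ if $N=3$. Choose an orthonormal basis $v,v'$ of the plane with
$\rmd q(v)=0$, and put $m=\rmd l(v)$. We have $|\rmd q(v')|\lesssim\epsilon$.
There are two cases, separated by a large constant $K$ that depends only on $N$.

If $|m|^2\le K\epsilon$, then applying $H$ to $v$ gives
\[
\sigma\lesssim|m|\,(a_2\|l\|+a_3\epsilon)\lesssim\sqrt K\,W\epsilon^{N-3/2}.
\]

If $|m|^2>K\epsilon$, consider the line $x+tv$. On this line $l=mt$ and
$q=q(v)t^2$, where $q(v)$ is the value of $q$ at the vector $(v,0)$ and
$|q(v)|\le\epsilon$. So $G_k=\gamma_kt^k$, where $|\gamma_3|$ and $|\gamma_4|$
are comparable to $|m|^3$ and $|m|^4$ when $K$ is large. With dots denoting
derivatives in $t$, the coefficients of $t^2$, $t^3$ and $t^4$ in $F'$ are
\[
\frac{m^2}{2}A_2,\qquad \frac{m^2}{2}\dot A_2+\gamma_3A_3,\qquad
\frac{m^2}{4}\ddot A_2+\gamma_3\dot A_3+\gamma_4A_4 .
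\]
Each is $O(\sigma)$, and therefore
\[
|A_2|\lesssim\frac{\sigma}{|m|^2},\qquad
|A_3|\lesssim\frac{\sigma}{|m|^3}+\frac{a_2}{|m|},\qquad
|A_4|\lesssim\frac{\sigma}{|m|^4}+\frac{a_3}{|m|}+\frac{a_2}{|m|^2}.
\]
From (\ref{eq:H}), $\det H=m^2\,[\rmd q(v')]^2(A_2A_4-A_3^2)$. Combining this
with $|\det H|\ge\sigma^2/4$, we obtain
\[
\sigma^2\lesssim\sigma^2/K^2+\sigma\,(a_3\epsilon^{3/2}+a_2\epsilon)
+a_2^2\epsilon^2 ,
\]
with a constant that does not depend on $K$. For large enough $K$ the first
term can be absorbed on the left. Then
$\sigma\lesssim a_3\epsilon^{3/2}+a_2\epsilon\lesssim W\epsilon^{N-3/2}$.
\hfill$\square$

\medskip
Lemma \ref{lem:local} and equation (\ref{eq:Fprime}) show that every record
obeys
\[
|\langle T|F\rangle|\le\sqrt{1-\delta_0}\,\|F\|+C_NW\epsilon^{N-3/2}.
\]
Equation (\ref{eq:average}) now proves Result \ref{res:main}, with
$\delta=\delta_0/2$.

The same argument shows that the number of heralds in section
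\ref{sec:source} is minimal, at any pump strength. Counting $k$ photons in some
modes of a pure Gaussian state leaves $\rme^{l+q}$ times a polynomial of degree
at most $k$, that is, a state of stellar rank at most $k$ \cite{chabaud20}. If
$k\le N-4$, then $A_0=A_1=A_2=A_3=0$, and the Hessian (\ref{eq:H}) is singular.
The construction of the point $x$ did not use the smallness of $p$, and it
showed that $H$ is nonsingular when the fidelity exceeds $1-\delta_0$. Such a
source therefore has $\Fid\le1-\delta_0$.

\section{Summary}

A photon pair and a coherent state without its three-photon term form an exact
source for any three-photon coincidence-basis gate. Adding heralded photons
gives a rate of order $p^{N-3/2}$ for every $N\ge3$. We have shown that this
exponent is optimal among high-fidelity sources made from PDC, lasers, linear
optics and measurements. For independent sources the optimum is $p^{N-1}$, so
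the two-photon scaling of reference \cite{pittman07} is the best possible. Each
further power of $p$ that is saved costs, asymptotically, a factor of two in
fidelity.

These bounds concern the dependence on $p$ at fixed $N$. We have not optimized
the constants $C_N$ or evaluated $\delta$; an explicit but weaker statement is
that any fixed $\Fid>2/3$ requires $R\le Cp^{N-2}$. The bounds do not prevent a
particular circuit from running faster by rejecting the unwanted terms itself.
A realization of the source would need the same phase stability and mode
matching as the KMH technique, together with pairs that are indistinguishable
from the laser photons.

\section*{References}
\begin{thebibliography}{99}

\bibitem{knill01} Knill E, Laflamme R and Milburn G J 2001 {\em Nature}
{\bf 409} 46

\bibitem{pittman07} Pittman T B, Franson J D and Jacobs B C 2007 Investigation
of a single-photon source based on quantum interference {\em New J. Phys.}
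{\bf 9} 195

\bibitem{koashi96} Koashi M, Matsuoka M and Hirano T 1996 {\em Phys. Rev.} A
{\bf 53} 3621

\bibitem{lu05} Lu Y J, Zhu L and Ou Z Y 2005 {\em Phys. Rev.} A {\bf 71} 032315
(arXiv:quant-ph/0501175)

\bibitem{yin07} Yin Z-Q, Han Z-F, Sun F-W and Guo G-C 2007 Decoy state quantum
key distribution with modified coherent state, arXiv:0704.3833

\bibitem{shafiei04} Shafiei F, Srinivasan P and Ou Z Y 2004 Generation of
three-photon entangled state by quantum interference between a coherent state
and parametric down-conversion

\bibitem{pittman03} Pittman T B, Fitch M J, Jacobs B C and Franson J D 2003
{\em Phys. Rev.} A {\bf 68} 032316 (arXiv:quant-ph/0303095)

\bibitem{gilchrist03} Gilchrist A, Munro W J and White A G 2003 Input states for
quantum gates, arXiv:quant-ph/0301112

\bibitem{adcock18} Adcock J C, Morley-Short S, Silverstone J W and Thompson M G
2018 Hard limits on the postselectability of optical graph states,
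arXiv:1806.03263

\bibitem{kuchar26} Kucha\v{r} V and Fiur\'a\v{s}ek J 2026 Efficient maximization
of the heralding probability of non-Gaussian state preparation,
arXiv:2611.36011

\bibitem{wang26} Wang W and Chau H F 2026 Decoy-state optical quantum
information processing with coherent states, arXiv:2610.04581

\bibitem{bargmann61} Bargmann V 1961 {\em Commun. Pure Appl. Math.} {\bf 14} 187

\bibitem{newman66} Newman D J and Shapiro H S 1966 {\em Bull. Amer. Math. Soc.}
{\bf 72} 971; see also Aldaz J M and Render H 2024 arXiv:2402.19153

\bibitem{bombieri90} Beauzamy B, Bombieri E, Enflo P and Montgomery H L 1990
{\em J. Number Theory} {\bf 36} 219

\bibitem{chabaud20} Chabaud U, Markham D and Grosshans F 2020 {\em Phys. Rev.
Lett.} {\bf 124} 063605

\end{thebibliography}

\end{document}
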